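\documentclass{article}
\usepackage{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Index}{\mathsf{Index}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\title{The Exact Worst-Case Tail of Fixed-Offset Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{fixed-offset probing}, every key scans a hash table in the same order, shifted by its hash value. Linear and quadratic probing are the familiar examples. How badly can such a table behave if the order is chosen as poorly as possible?

\medskip

Guo, Pettie, and Wan proved that the insertion cost always has a geometric tail, first for load factors up to $35.74\%$ and then for every load factor $\alpha=1-\epsilon$. Their second paper bounds the expected cost by $1+2\epsilon^{-2}$, about four times that of linear probing.

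\medskip

We determine the worst-case tail up to a factor $1+o(1)$. For every table size, load factor, and offset sequence, an insertion needs more than $k$ probes with probability at most
\[
(1+o(1))\,\frac{(\alpha e^{1-\alpha})^k}{\epsilon\sqrt{2\pi k}}\qquad\text{as }\epsilon^2k\to\infty,
\]
and some offset sequences attain this bound. We also prove that the expected cost is at most $\epsilon^{-2}$ for all small $\epsilon$. Linear probing, which costs about $0.5\epsilon^{-2}$, is \emph{not} the worst scheme: bit-reversal offsets can cost $0.55\epsilon^{-2}$. The upper bounds come from isoperimetric inequalities with sharp constants.
\end{abstract}

\section{Introduction}

A \emph{fixed-offset hash table} has $n$ slots, indexed by $\Z_n$, and is specified by a permutation $r_0=0,r_1,\ldots,r_{n-1}$ of $\Z_n$. A new key $x$ is stored in the first empty slot among
\[
h(x)+r_0,\quad h(x)+r_1,\quad h(x)+r_2,\quad\ldots,
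\]
where $h$ is a uniformly random hash function. Three examples are worth keeping in mind.
\begin{description}
\item[Linear Probing.] Here $r_i=i$.
\item[Quadratic Probing.] Here $r_i=i^2$ for as long as these offsets are distinct modulo $n$. The unused offsets follow in any order.
\item[Bit-reversal Probing.] Here $n=2^D$, and $r_i$ is obtained by reversing the $D$ binary digits of $i$. The sequence begins $0,n/2,n/4,3n/4$. It is an analogue in $\Z_n$ of the blocked probing of Pagh, Pagh, and Ru\v{z}i\'c~\cite{PPR09}.
\end{description}
Throughout, the table holds $m=\alpha n<n$ keys, $\epsilon=1-\alpha$, and $\Cost$ is the number of probes made by the next insertion.

Knuth~\cite{Knu98} showed that linear probing has $\E[\Cost]\le\frac12(1+\epsilon^{-2})$, with equality in the limit $n\to\infty$. Bounds for \emph{all} offset sequences are recent. Kuszmaul and Xi~\cite{KX24} obtained constant expected cost for $\alpha\le 0.089$. Guo, Pettie, and Wan~\cite[Theorem 1.1]{GPW26a} used witness forests to show that $\Cost$ is dominated by a geometric random variable of constant mean for $\alpha\le 0.3574$. Their tail bound decays like $(\frac4e\alpha e^{1-\alpha})^k$. In a later paper~\cite{GPW26b} the same authors removed the restriction on $\alpha$. They proved, for $k\le m$, that
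\begin{equation}\label{eq:gpw}
\Pr[\Cost>k]\le\prod_{t=m+1}^{n}\Big(1-\frac kt+\frac kn\Big),
\end{equation}
and also that $\E[\Cost]\le 1+2\epsilon^{-2}$. The product in (\ref{eq:gpw}) tends to $(\alpha e^{1-\alpha})^k$ as $n\to\infty$.

For fixed $\alpha$, the limiting tail of linear probing is $\Theta(k^{-3/2}(\alpha e^{1-\alpha})^k)$, as one sees from the Borel distribution of its block lengths~\cite{Knu98,JV16}. Thus~\cite{GPW26b} has the right exponential rate. It leaves a gap of order $k^{3/2}$ in the tail and a factor $4$ in the expectation. The natural guess is that linear probing is the worst scheme on both counts.

\subsection{Our results}

The guess is wrong on both counts. Our main theorem closes the first gap, including the leading constant. Define
\[
T(\alpha,k)=\frac{(\alpha e^{1-\alpha})^k}{(1-\alpha)\sqrt{2\pi k}}.
\]

\begin{theorem}\label{thm:tail}
\leavevmode
\begin{enumerate}
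\item For every $n$, every load factor $\alpha=1-\epsilon<1$, every offset permutation, and every $k\ge1$,
\[
\Pr[\Cost>k]\le(1+o(1))\,T(\alpha,k).
\]
The $o(1)$ term depends only on $\epsilon^2k$ and vanishes as $\epsilon^2k\to\infty$. Moreover, there is an absolute constant $C$ such that, for all values of the parameters,
$\Pr[\Cost>k]\le C(\alpha e^{1-\alpha})^k/(1+\epsilon\sqrt k)$.
\item Fix $\alpha\in(0,1)$ and $k\ge1$. Let $n\to\infty$ through multiples of $k$, with $m/n\to\alpha$. There are offset permutations for which
\[
\liminf\Pr[\Cost>k]\ge\Big(1-\frac{2}{\epsilon^2k}\Big)T(\alpha,k).
\]
\end{enumerate}
\end{theorem}

The quantity $T(\alpha,k)$ is asymptotic to $\Pr[\mathrm{Poisson}(\alpha k)\ge k]$. So, in a large table, no offset sequence makes $k$ given slots appreciably more likely to be full than they are to receive $k$ hash values directly.

The polynomial factor determines the second-order term of the most expensive insertion. For linear probing, the $\frac32$ below is replaced by $\frac52$~\cite{Pit87}.

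\begin{corollary}\label{cor:max}
Fix $\alpha\in(0,1)$, and let $\kappa=\alpha-1-\ln\alpha$ and $k_n=(\ln n-\frac32\ln\ln n)/\kappa$. For every offset permutation and $x\ge0$, the probability that one of the first $\lfloor\alpha n\rfloor$ insertions costs more than $k_n+x$ is $O(e^{-\kappa x})$. For infinitely many $n$ there is a permutation for which, with probability $\Omega(1)$, one of them costs more than $k_n-O(1)$.
\end{corollary}

For the expectation we improve both ends of the known range $[\frac12,2]$ for the leading constant. We do not determine the constant exactly.

\begin{theorem}\label{thm:mean}
There is an absolute constant $\epsilon_0>0$ such that $\E[\Cost]\le\epsilon^{-2}$ for every $n$, every offset permutation, and every $\epsilon\le\epsilon_0$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\epsilon_2\in(0,1)$ there is an $\epsilon_1\in(0,\epsilon_2)$ with the following property. For every sufficiently large $n=2^D$, bit-reversal probing has $\E[\Cost]\ge0.55\,\epsilon^{-2}$ at some load factor $1-\epsilon$ with $\epsilon\in[\epsilon_1,\epsilon_2]$.
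\end{theorem}

Bound (\ref{eq:gpw}) is a Chernoff-type bound. Such a bound could be tight only if the event that all $k$ slots are full accounted for most of an exponential moment. We show that it cannot. An isoperimetric inequality forces each of the events ``at most $\ell$ of the slots are empty,'' for $\ell=O(\sqrt k)$, to contribute about as much at a slightly higher load. Summing these contributions gives the factor $\epsilon\sqrt{2\pi k}$.

\subsection{Related Results}

Zamir proved an $O(\epsilon^{-2}\log n)$ bound on the expected cost of every fixed-offset scheme; see the accounts in~\cite{GPW26b,HKL26}. For quadratic probing, with $n$ prime and $\epsilon>1/\sqrt{\log n}$, Hu, Kuszmaul, Liang, Walzer, Yu, and Zhou~\cite{HKL26} proved that the expected cost is $\epsilon^{-1-o(1)}$. Their argument uses arithmetic properties of the squares. Our results concern the worst offset sequence and do not improve on theirs.

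Recovering the polynomial factor lost by a Chernoff bound is a classical problem for sums of independent variables~\cite{Tal95}. Lower bounds on the product of two kinds of boundary of a monotone event go back to Margulis~\cite{Mar74} and Talagrand~\cite{Tal93}. We need versions with sharp constants, and prove them here. Lemma~\ref{lem:bulk} adapts Bobkov's proof of Gaussian isoperimetry~\cite{Bob97}, in the martingale form of~\cite{CHL97,BM00}. Lemma~\ref{lem:rare} reveals the input under the conditioned measure and stops at a suitable time. This general method comes from work on F\"ollmer's process~\cite{Leh13,EL18}; see also the pathwise approach of Eldan and Gross~\cite{EG22}.

\subsection{Organization}

Section~\ref{sect:prelim} sets up notation and recalls what we use from~\cite{GPW26b}. Section~\ref{sect:iso} proves two isoperimetric inequalities and a lemma for summing them. Section~\ref{sect:tail} proves Theorem~\ref{thm:tail} and Corollary~\ref{cor:max}, and Section~\ref{sect:mean} proves Theorem~\ref{thm:mean}. Section~\ref{sect:conclusion} lists what remains open. Appendix~\ref{sect:bitrev} analyzes bit-reversal probing and proves Theorem~\ref{thm:lower}.

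\section{Preliminaries}\label{sect:prelim}

We consider insertions only. If key $x$ is stored in slot $h(x)+r_i$, we write $\Index(x)=i$; its insertion costs $i+1$. We write $x_+=\max(x,0)$. The variables $Z,Z',Z''$ are independent standard normals, with distribution function $\Phi$.

Fix a set $S$ of $k\ge1$ slots and put $\mu=k/n$. It will help to make the keys exchangeable. Let $\omega_1,\ldots,\omega_n$ be independent keys, each consisting of a uniform hash value and an independent uniform \emph{time stamp} in $[0,1]$. Let $\cF_i$ be the $\sigma$-field generated by $\omega_1,\ldots,\omega_i$.

Define $f_t$ to be the number of occupied slots of $S$ after $\omega_1,\ldots,\omega_t$ are inserted in order of their time stamps. This is a symmetric function of $\omega_1,\ldots,\omega_t$, and it has the same distribution as the count after $t$ ordinary insertions. Let $f_t^{(i)}$ be the count when $\omega_i$ is left out. Finally, define
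\[
u(t,j)=\Pr[f_t\ge j].
\]
This is nondecreasing in $t$, nonincreasing in $j$, and positive when $j\le\min(t,k)$. If $S=\{r_0,\ldots,r_{k-1}\}$, then rotational symmetry gives
\begin{equation}\label{eq:cost}
\Pr[\Cost>k]=u(m,k).
\end{equation}

The next lemma is standard; see~\cite{GPW26b,HKL26}.

\begin{lemma}\label{lem:monotone}
For $1\le i\le t\le n$ we have $0\le f_t-f_t^{(i)}\le1$ and $\E f_t=\mu t$.
\end{lemma}

\begin{proof}
Insert the same key into two tables with occupied sets $O\subseteq O'$. The slot it takes in the first table either lies in $O'$ already, or is also the slot it takes in the second. So inclusion is preserved, and an extra key adds exactly one slot to the final occupied set. By rotational symmetry, each slot is occupied with probability $t/n$.
\end{proof}

The following is the argument of~\cite[Theorem 4.1]{GPW26b}, where it is applied to the indicator of $f_t=k$.

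\begin{lemma}\label{lem:gpw}
If $\phi$ is nondecreasing and $1\le t\le n$, then
$\E\phi(f_{t-1})\le\E[\phi(f_t)(1+\mu-f_t/t)]$.
\end{lemma}

\begin{proof}
Write $f_t-\mu t=\sum_{i=1}^t\Delta_i$, where $\Delta_i=\E[f_t\mid\cF_i]-\E[f_t\mid\cF_{i-1}]$. By Lemma~\ref{lem:monotone}, $\Delta_i\le1$ and $\phi(f_t)\ge\phi(f_t^{(i)})$. Given all the keys except $\omega_i$, the value $f_t^{(i)}$ is fixed and $\Delta_i$ has mean zero. Therefore
\[
\E[\phi(f_t)(f_t-\mu t)]=\sum_{i=1}^t\E\big[(\phi(f_t)-\phi(f_t^{(i)}))\Delta_i\big]\le t\big(\E\phi(f_t)-\E\phi(f_{t-1})\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:basic}
Let $1\le t\le s\le n$.
\begin{enumerate}
\item $u(t-1,j)\le(1+\mu-j/t)\,u(t,j)$.
\item $\E[(s/t)^{f_t}]\le\exp\big(\mu(s-t)+k(1/t-1/n)\big)$.
\item $\Var f_t\le k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $\phi$ to be the indicator of $[j,\infty)$. For (3), take $\phi$ to be the identity, which gives $\Var f_t\le\mu t$. For (2), the lemma gives $\E e^{\theta f_{i-1}}\le e^\mu\,\E e^{(\theta-1/i)f_i}$ whenever $\theta\ge0$. Start from $\theta=\sum_{i=t+1}^s1/i$ and iterate to get $\E e^{\theta f_t}\le e^{\mu(s-t)}$. Now use $\ln(s/t)\le\theta+1/t-1/s$ and $f_t\le k$.
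\end{proof}

\section{The Boundary of an Occupancy Event}\label{sect:iso}

\subsection{Two Isoperimetric Inequalities}

Fix $t\ge1$ and $j$, and write $u=u(t,j)$. We measure the boundary of the event $f_t\ge j$ by the two nonnegative numbers
\begin{equation}\label{eq:ab}
a=u(t,j)-u(t-1,j),\qquad b=u(t-1,j-1)-u(t,j).
\end{equation}
The first is the probability that $t-1$ keys fall one short of $j$ and the remaining key makes up the difference. The second is the probability that they fall one short and it does not. We show that $a$ and $b$ cannot both be small.

Let $M_i=\Pr[f_t\ge j\mid\cF_i]$ for $0\le i\le t$. For $0\le i<t$, let
\[
a_i=M_i-\Pr[f_{t-1}\ge j\mid\cF_i],\qquad b_i=\Pr[f_{t-1}\ge j-1\mid\cF_i]-M_i.
\]

\begin{lemma}\label{lem:steps}
The sequences $(a_i)$ and $(b_i)$ are nonnegative martingales starting at $a$ and $b$, and
$-a_i\le M_{i+1}-M_i\le b_i$ for $0\le i<t$.
\end{lemma}

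\begin{proof}
The first claim follows from $f_{t-1}\le f_t\le f_{t-1}+1$. For the second, use $f_t^{(i+1)}\le f_t\le f_t^{(i+1)}+1$. The law of $f_t^{(i+1)}$ given $\cF_{i+1}$ is the law of $f_{t-1}$ given $\cF_i$, since both counts are formed from $\omega_1,\ldots,\omega_i$ and $t-1-i$ fresh keys.
\end{proof}

Our first inequality is for rare events. For $y>-1$ define
\[
K(y)=\int_0^1\ln(1+sy)\,ds,\qquad\psi(y)=yK(y)=(1+y)\ln(1+y)-y.
\]
The function $K$ is increasing, concave, and unbounded, with $K(0)=0$ and $K(y)\le y/2$. The function $\psi$ is convex. It matters for the application that the exponent $2/5$ below is less than $1/2$.

\begin{lemma}\label{lem:rare}
For every $y_{\max}>0$ there is a $\Lambda_0$ with the following property. Suppose that $u>0$, $a\le xu$, and $b\le yu$, where $0<x\le1/6$ and $0<y\le y_{\max}$. If
\[
\Lambda=\frac{t\,x\,K(y)}{1-3x}\ge\Lambda_0,
\]
then $\ln(1/u)\le\Lambda+2\Lambda^{2/5}$.
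\end{lemma}

\begin{proof}
Implied constants depend only on $y_{\max}$. Put $\xi=\Lambda^{2/5}$, and suppose that $\ln(1/u)>\Lambda+2\xi$.

Let $Q$ be the law of the keys conditioned on $f_t\ge j$. Under $Q$, every $M_i$ is positive and $M_t=1$. The ratios $R_i=M_{i+1}/M_i$ therefore satisfy
\begin{equation}\label{eq:pathwise}
\sum_{i=0}^{t-1}\ln R_i=\ln(1/u)\qquad Q\text{-almost surely.}
\end{equation}
Given $\cF_i$, the density of $\omega_{i+1}$ under $Q$, relative to its original law, is $R_i$. It follows from Lemma~\ref{lem:steps} that $x_i=a_i/M_i$ and $y_i=b_i/M_i$ are nonnegative $Q$-supermartingales. Since $K$ is increasing and concave, so is
\[
U_i=\frac{x_i}{x}+\frac{K(y_i)}{K(y)},\qquad 0\le i<t,
\]
and $U_0\le2$. We will find a stopping time at which $U$ has mean greater than $2$.

\medskip\noindent\emph{One step.}
Split $\ln R_i=e_i+\zeta_i$, where
\[
e_i=\E_Q[\ln R_i\mid\cF_i]=\E[\psi(R_i-1)\mid\cF_i].
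\]
Suppose that $U_i\le3$. Then $x_i\le3x\le1/2$ and $y_i=O(1)$. Under the original law, $R_i-1$ has conditional mean zero and lies in $[-x_i,y_i]$. If $x_iy_i=0$, then $e_i=0$. Otherwise,
\[
e_i\le\frac{x_iy_i}{x_i+y_i}\big(K(y_i)-K(-x_i)\big)
\le\frac{x_iy_i}{x_i+y_i}\,K\Big(\frac{x_i+y_i}{1-x_i}\Big)
\le\frac{x_iK(y_i)}{1-x_i}.
\]
These three steps use the convexity of $\psi$, the integral formula for $K$, and the concavity of $K$, respectively. Also, $R_i$ lies in $[1/2,O(1)]$, where $R\ln^2R=O(\psi(R-1))$. By the AM--GM inequality we conclude that, whenever $U_i\le3$,
\begin{equation}\label{eq:onestep}
e_i\le\frac\Lambda t\cdot\frac{U_i^2}{4},\qquad|\zeta_i|=O(1),\qquad\E_Q[\zeta_i^2\mid\cF_i]=O(\Lambda/t).
\end{equation}

\medskip\noindent\emph{The stopping time.}
Let $t'=\lceil t\Lambda^{-1/3}\rceil$. For $0\le i<t$ define
\[
\theta_i=1+\frac\xi\Lambda-\frac t\Lambda\sum_{0\le l<\min(i,\,t-t')}\frac{\zeta_l}{t-1-l}.
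\]
This spreads each early fluctuation $\zeta_l$ evenly over the later steps, so that
\begin{equation}\label{eq:budget}
\frac\Lambda t\sum_{i=0}^{t-1}\theta_i=\Lambda+\xi-\sum_{l<t-t'}\zeta_l.
\end{equation}
Let $\tau$ be the first $i<t$ with $U_i\ge\theta_i(3-\theta_i)$, and let $\tau=t$ if there is none. We have $\theta(3-\theta)\le9/4$ for all $\theta$, and $\theta(3-\theta)\le2\sqrt\theta$ for $\theta\ge0$. So for $i<\tau$, (\ref{eq:onestep}) applies, $\theta_i$ is positive, and $e_i\le\Lambda\theta_i/t$.

If $\tau=t$, then (\ref{eq:pathwise}) and (\ref{eq:budget}) give
\[
\sum_{l=t-t'}^{t-1}\zeta_l\,\mathbf 1[l<\tau]>\xi.
\]
The terms on the left are $Q$-martingale differences bounded by some $B=O(1)$. Their conditional variances sum to at most some $V=O(\Lambda t'/t)=O(\Lambda^{2/3})$, since $\Lambda=O(t)$. Freedman's inequality~\cite{Fre75} says that such a sum exceeds $\xi$ with probability at most $\exp(-\xi^2/(2V+2B\xi))$. Hence $Q(\tau=t)\le\exp(-\Omega(\Lambda^{2/15}))$.

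\medskip\noindent\emph{The contradiction.}
Let $\sigma=\min(\tau,t-1)$. The sequence $(\theta_i)$ stopped at $\sigma$ is a $Q$-martingale. Thus $\E_Q\theta_\sigma=1+\Lambda^{-3/5}$ and
\[
\Var_Q\theta_\sigma\le\frac{t^2}{\Lambda^2}\cdot O\Big(\frac\Lambda t\Big)\sum_{s\ge t'}\frac1{s^2}=O(\Lambda^{-2/3}).
\]
By optional stopping,
\begin{align*}
2\ge\E_QU_\sigma&\ge\E_Q[\theta_\sigma(3-\theta_\sigma)]-\tfrac94\,Q(\tau=t)\\
&\ge2+\Lambda^{-3/5}-\Lambda^{-6/5}-O(\Lambda^{-2/3}).
\end{align*}
This is false once $\Lambda$ is large enough.
\end{proof}

The second inequality is for events of constant probability. Let $\cI=\Phi'\circ\Phi^{-1}$, with $\cI(0)=\cI(1)=0$. This function is symmetric about $1/2$, is at most $1$, and satisfies $\cI''=-1/\cI$ and $(\Phi^{-1})'=1/\cI$.

\begin{lemma}\label{lem:bulk}
For every $\delta>0$ there is a $\delta'>0$ such that $a,b\le\delta'$ implies $\sqrt{tab}\ge\cI(u)-\delta$.
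\end{lemma}

\begin{proof}
If $ab=0$, then $(M_i)$ is constant by Lemma~\ref{lem:steps}, so $u\in\{0,1\}$ and we are done. Otherwise fix a small $\rho>0$, and let $N_i=\rho+(1-2\rho)M_i$. Let $V_i=\frac12(a_i/a+b_i/b)$ for $i<t$, and $V_t=V_{t-1}$. Then $(V_i)$ is a nonnegative martingale of mean $1$, and Lemma~\ref{lem:steps} gives
\[
\Var(N_{i+1}\mid\cF_i)\le a_ib_i\le abV_i^2.
\]
Let $\tau$ be the first $i$ with $V_i>1/\rho$, or $t$ if there is none. Then $\Pr[\tau<t]\le\rho$.

For $i<\tau$ we have $|N_{i+1}-N_i|\le2\delta'/\rho$. Choose $\delta'$ so that, within $[\rho,1-\rho]$, the function $\cI$ changes by a factor of at most $1+\rho$ over this distance. Put $c=(1+\rho)ab$. By Taylor's theorem,
\[
\E[\cI(N_{i+1})\mid\cF_i]\ge\cI(N_i)-\frac{cV_i^2}{2\cI(N_i)},
\quad\text{and so}\quad
\E[\cI(N_{i+1})\mid\cF_i]^2\ge\cI(N_i)^2-cV_i^2.
\]
Jensen's inequality for the Euclidean norm now shows that $\sqrt{\cI(N_i)^2+c\,iV_i^2}$ is a submartingale up to time $\tau$. Since $N_t\in\{\rho,1-\rho\}$,
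\[
\cI(u)\le\cI(N_0)\le\E\,\cI(N_\tau)+\sqrt{ct}\;\E V_\tau\le\cI(\rho)+\rho+\sqrt{(1+\rho)tab}.
\]
It suffices to take $\rho$ with $\cI(\rho)+2\rho\le\delta$.
\end{proof}

\subsection{Summing Along a Staircase}

Both inequalities say that $u(t,j)$ grows quickly either when $t$ increases or when $j$ decreases, but they do not say which. A random path takes advantage of both possibilities. For a function $z(t,j)$, write
\[
\nabla_1z(t,j)=z(t,j)-z(t-1,j),\qquad\nabla_2z(t,j)=z(t,j-1)-z(t,j).
\]

\begin{lemma}\label{lem:stair}
Let $z$ be defined on the integer points of $[t_1,t_2]\times[k-\ell,k]$, with $\nabla_1z\ge0$ and $\nabla_2z\ge0$ wherever they are defined. Let $v>0$ and $g\ge0$, and suppose that $W=t_2-t_1-v\ell>0$. If $v\nabla_1z+\nabla_2z\ge g$ wherever both are defined, then
\[
z(t_2,k-\ell)-z(t_1,k)\ge\ell g\Big(1-\frac{v+2}W\Big).
\]
\end{lemma}

\begin{proof}
Let $s_0$ be uniform in $[t_1,t_1+W]$, and let $s_i=s_0+vi$. For $i=0,\ldots,\ell-1$, walk along row $j=k-i$ from $t=\lfloor s_i\rfloor$ to $t=\lfloor s_{i+1}\rfloor$, then step to row $j-1$. Every step is nondecreasing for $z$, and the total increase is at most $z(t_2,k-\ell)-z(t_1,k)$.

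In row $j$, the walk gains $\nabla_1z(t,j)$ if $s_{i+1}\in[t,t+v)$, and it gains $\nabla_2z(t,j)$ if $s_{i+1}\in[t,t+1)$. For at least $W-v-2$ integers $t\in(t_1,t_2]$, these events have probabilities exactly $v/W$ and $1/W$. So the expected gain in each row is at least $g(W-v-2)/W$.
\end{proof}

\section{The Tail of the Insertion Cost}\label{sect:tail}

We may assume $k\le m$, since otherwise $\Pr[\Cost>k]=0$. We compare $u$ with the Chernoff bound for a Poisson variable. For $m\le t\le n$ and $1\le j\le k$, define
\[
J(t,j)=j\ln\frac j{\mu t}-j+\mu t,\qquad G(t,j)=\ln u(t,j)+J(t,j).
\]
Since $e^{-J(m,k)}=(\alpha e^{1-\alpha})^k$, our goal is to show that
\begin{equation}\label{eq:goal}
e^{G(m,k)}\le\frac{1+o(1)}{\beta\sqrt{2\pi}},\qquad\text{where }\beta=\epsilon\sqrt k.
\end{equation}
Markov's inequality and Corollary~\ref{cor:basic}(2), with $s=n$, give $u(t,j)\le(t/n)^je^{k-\mu t+1}$. Hence
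\begin{equation}\label{eq:chernoff}
G(t,j)\le j\ln(j/k)+k-j+1\le(k-j)^2/k+1.
\end{equation}

Fix $\eta\in(0,1/10)$ and $w\ge1$. Until the end of the proof of Theorem~\ref{thm:tail}(1), implied constants depend only on $\eta$ and $w$, and $\beta$ is large in terms of them. Put
\[
d=\epsilon n,\qquad t_1=m+\lceil\eta d\rceil,\qquad t_2=m+\lfloor3\eta d\rfloor.
\]
Note that $k\ge\beta^2$ and $d\ge\beta^2$. We work in the region $m\le t\le t_2$, $k-2w\sqrt k\le j\le k$, where
\begin{equation}\label{eq:region}
\epsilon k/2\le j-\mu t\le\epsilon k.
\end{equation}
At each point of the region, define $\bar x,\bar y,\nu,\lambda$ by
\[
\bar x=\frac jt-\mu,\qquad\bar y=\frac{\bar x}\mu,\qquad\frac au=(1+\nu)\bar x,\qquad\frac bu=(1-\lambda)\bar y,
\]
with $u,a,b$ as in (\ref{eq:ab}). Then $\lambda\le1$, and $\nu\ge0$ by Corollary~\ref{cor:basic}(1).

\begin{lemma}\label{lem:diffs}
Within the region, $\nabla_1G\ge\nu\bar x+\bar x^2/4$ and $\nabla_2G\ge-\lambda_+\bar y$.
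\end{lemma}

\begin{proof}
For $t>m$ we have $t\ge2$, and
\[
\nabla_1G=-\ln\Big(1-\frac au\Big)-j\ln\frac t{t-1}+\mu
\ge(1+\nu)\bar x+\frac{\bar x^2}2-\bar x-\frac j{t^2}.
\]
By (\ref{eq:region}), $(t\bar x)^2\ge\beta^2k/4\ge4j$, which gives the first claim.

For the second, $u(t,j-1)\ge u+b$. Also $J$ is convex in $j$, with derivative $\ln(1+\bar y)$. So $\nabla_2G\ge\ln(1+(1-\lambda)\bar y)-\ln(1+\bar y)\ge-\lambda_+\bar y$.
\end{proof}

The next lemma is the main step. It shows that the value of $G$ at $j=k$ spreads to all nearby $j$.

\begin{lemma}\label{lem:spread}
If $\epsilon\mu\le\beta^{-3/2}$, then $G(t_2,j)\ge G(m,k)-O(\beta^{-1/5})$ for all $k-2w\sqrt k\le j\le k$.
\end{lemma}

\begin{proof}
Consider a point of the region with $t\ge t_1$. Since $t_1\ge\eta n$, (\ref{eq:region}) gives
\[
\epsilon/2\le\bar y\le\epsilon/\eta,\qquad\bar x=O(\beta^{-3/2}),\qquad J(t,j)=t\bar xK(\bar y)=\Theta(\beta^2).
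\]
Let $c=K'(1/\eta)$, so that $0<c<1$. We claim that
\begin{equation}\label{eq:tradeoff}
\lambda_+\le\nu/c+O(\beta^{-6/5}).
\end{equation}
This is trivial if $\lambda\le0$ or $\nu\ge1$. Otherwise apply Lemma~\ref{lem:rare} with
\[
x=(1+\nu)\bar x,\qquad y=(1-\lambda/2)\bar y,\qquad y_{\max}=1/\eta.
\]
By concavity, $K(y)\ge K(\bar y)/2$ and $K(\bar y)-K(y)\ge c\lambda\bar y/2\ge c\lambda K(\bar y)$. So $\Lambda=\Theta(\beta^2)$ and
\[
\Lambda\le(1+\nu)(1-c\lambda)\big(1+O(\beta^{-3/2})\big)J(t,j).
\]
By (\ref{eq:chernoff}) and Lemma~\ref{lem:rare},
\[
J(t,j)-O(1)\le\ln(1/u)\le\Lambda+O(\beta^{4/5}).
\]
Dividing by $J(t,j)$ gives $1\le1+\nu-c\lambda+O(\beta^{-6/5})$, which is (\ref{eq:tradeoff}).

Now put $v=1/(c\mu)$ and $z(t,j)=G(t,j)+(\epsilon/\eta)(k-j)$. On the part of the region with $t\ge t_1$, Lemma~\ref{lem:diffs} shows that both differences of $z$ are nonnegative. Together with (\ref{eq:tradeoff}), it also gives
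\[
v\nabla_1z+\nabla_2z\ge\frac\epsilon\eta+\Big(\frac\nu c-\lambda_+\Big)\bar y\ge\frac\epsilon\eta-O(\epsilon\beta^{-6/5}).
\]
Apply Lemma~\ref{lem:stair} with any integer $0\le\ell\le2w\sqrt k$. Here $v\ell=O(d/\beta)$, so $W\ge\eta d$. We obtain
\[
G(t_2,k-\ell)-G(t_1,k)\ge-O(\ell\epsilon\beta^{-6/5})-O(\ell\epsilon v/d)\ge-O(\beta^{-1/5})-O(k^{-1/2}).
\]
Finally, $G(t_1,k)\ge G(m,k)$ by Lemma~\ref{lem:diffs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\emph{Part (1).} Suppose first that $\epsilon\mu>\beta^{-3/2}$. Throughout the region $\bar x\ge\epsilon\mu/2$, so Lemma~\ref{lem:diffs} and (\ref{eq:chernoff}) give
\[
G(m,k)\le G(t_2,k)-(t_2-m)\frac{\epsilon^2\mu^2}{16}\le1-\frac{\eta\,\epsilon\mu\,\beta^2}{16}\le1-\frac{\eta\sqrt\beta}{16}.
\]
This is stronger than (\ref{eq:goal}).

Now suppose that $\epsilon\mu\le\beta^{-3/2}$. Let $s=n-\lceil w\sqrt k/\mu\rceil$. Then $n-s=o(d)$, so
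\[
\mu s=k-w\sqrt k+O(1),\qquad1-t_2/s\ge(1-3\eta-o(1))\epsilon.
\]
Also $k(1/t_2-1/n)\le\epsilon\mu/\eta=o(1)$. By Corollary~\ref{cor:basic}(2),
\begin{align*}
1+o(1)&\ge e^{-\mu(s-t_2)}\,\E\big[(s/t_2)^{f_{t_2}}\big].\\
\intertext{Sum by parts, and keep only the terms with $k-2w\sqrt k\le j\le k$.}
1+o(1)&\ge\Big(1-\frac{t_2}s\Big)\sum_je^{-\mu(s-t_2)}(s/t_2)^j\,u(t_2,j)\\
&=\Big(1-\frac{t_2}s\Big)\sum_je^{G(t_2,j)-J(s,j)}.\\
\intertext{For these $j$ we have $J(s,j)=(j-\mu s)^2/(2k)+o(1)$. Lemma~\ref{lem:spread} and a Riemann sum give}
1+o(1)&\ge(1-3\eta-o(1))\,\epsilon\cdot e^{G(m,k)}\cdot(2\Phi(w)-1)\sqrt{2\pi k}.
\end{align*}
All error terms are bounded in terms of $\eta$, $w$, and $\beta$ alone. Since $\eta$ can be arbitrarily small and $w$ arbitrarily large, (\ref{eq:goal}) follows. By (\ref{eq:cost}), this is the first bound. The bound with the constant $C$ follows from (\ref{eq:goal}) when $\beta$ is large, and from $G(m,k)\le1$ otherwise.

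\medskip\noindent\emph{Part (2).} Let $r_0,\ldots,r_{k-1}$ list the subgroup $S$ of $\Z_n$ of order $k$. A key that hashes into $S$ is stored in $S$ unless $S$ is full. So $S$ is full whenever at least $k$ keys hash into it. The number of such keys converges in distribution to $X\sim\mathrm{Poisson}(\alpha k)$. We have
\[
\frac{\Pr[X\ge k]}{\Pr[X=k]}=\sum_{i\ge0}\alpha^i\prod_{l=1}^i\frac1{1+l/k}
\ge\sum_{i\ge0}\alpha^i\Big(1-\frac{i(i+1)}{2k}\Big)=\frac1\epsilon-\frac\alpha{\epsilon^3k}.
\]
By Stirling's formula, $\Pr[X=k]\ge(1-\frac1{12k})\,\epsilon\,T(\alpha,k)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Constants may depend on $\alpha$. For $0<\alpha'\le\alpha$, convexity gives
\[
\alpha'-1-\ln\alpha'\ge\kappa+\epsilon(\alpha-\alpha').
\]
For $k\le n$, we sum Theorem~\ref{thm:tail}(1) over the insertions. The probability that one of them costs more than $k$ is $O((n/k)\,k^{-1/2}e^{-\kappa k})$. This is $O(e^{-\kappa x})$ when $k=\lfloor k_n+x\rfloor$.

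Conversely, given a large $k$, let $n=k\lceil\sqrt k\,e^{\kappa k}\rceil$, so that $k=k_n+O(1)$. Use the offsets from part (2). By Stirling's formula, each of the $n/k$ cosets of $S$ receives more than $k$ hash values with probability $\Omega(k^{-1/2}e^{-\kappa k})=\Omega(k/n)$. The counts are multinomial, so these events are pairwise negatively correlated. By the second moment method, one of them occurs with probability $\Omega(1)$. In that case some insertion costs more than $k$.
\end{proof}

\section{An Improved Bound on the Expected Cost}\label{sect:mean}

Most of the expected cost comes from $k=\Theta(\epsilon^{-2})$, where the tail probability is a constant. In this range we use Lemma~\ref{lem:bulk} in place of Lemma~\ref{lem:rare}. Define
\[
\Xi(x)=\E[(Z+x)_+^2].
\]
This is an increasing bijection from $\mathbb R$ to $(0,\infty)$.

\begin{lemma}\label{lem:profile}
Along any sequence of tables and sets $S$ with $\epsilon\to0$ and $\epsilon\sqrt k\to\beta\in(0,\infty)$,
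\[
\limsup u(m,k)\le\Pr[\Xi(Z')\ge\beta^2].
\]
\end{lemma}

\begin{proof}
The right side equals $\Phi(-\Xi^{-1}(\beta^2))$. Passing to a subsequence, it is enough to assume that $u(m,k)\ge\Phi(-x)$ throughout, for some fixed real $x$, and to deduce that $\Xi(x)\ge\beta^2$.

Both $k$ and $\epsilon n\ge\epsilon k$ tend to infinity. Let $t_2=m+\lfloor\epsilon n/2\rfloor$. Fix $s>0$ and let $\ell=\lfloor s\sqrt k\rfloor$. We claim that
\begin{equation}\label{eq:quantile}
\liminf u(t_2,k-\ell)\ge\Phi\big(\sqrt{2\beta s}-x\big).
\end{equation}
If not, then along a subsequence $u(t_2,k-\ell)\le\Phi(x')$ for some $x'<\sqrt{2\beta s}-x$. On the rectangle $[m,t_2]\times[k-\ell,k]$, the function $z=\Phi^{-1}(u)$ then takes values in $[-x,x']$, and both its differences are nonnegative.

Fix a small $\eta>0$, and let $v=(1-\eta)(t_2-m)/\ell=\Theta(n/k)$. Recall that $\nabla_1u=a$ and $\nabla_2u\ge b$. On the rectangle, $u$ is bounded away from $0$ and $1$. By Lemma~\ref{lem:bulk} and the continuity of $\cI$, there is a constant $\delta'>0$ such that $a,b\le\delta'$ implies
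\[
v\nabla_1z+\nabla_2z\ge(1-\eta)\frac{va+b}{\cI(u)}\ge2(1-\eta)\frac{\sqrt{vab}}{\cI(u)}\ge2(1-\eta)^2\sqrt{v/n}.
\]
If instead $\max(a,b)>\delta'$, the left side is at least $\min(v,1)\delta'=\Omega(1)$. Since $v/n\to0$, the same lower bound eventually holds in this case too.

Apply Lemma~\ref{lem:stair}, with $W=\eta(t_2-m)$ and $(v+2)/W\to0$. It gives
\[
x'+x\ge(1-o(1))\,2(1-\eta)^2\,\ell\sqrt{v/n}\longrightarrow(1-\eta)^{5/2}\sqrt{2\beta s}.
\]
For small $\eta$ this contradicts the choice of $x'$, which proves (\ref{eq:quantile}).

Now let $Y=(k-f_{t_2})/\sqrt k\ge0$. Then $\E Y\to\beta/2$, and $\Var Y\le1$ by Corollary~\ref{cor:basic}(3). So $\Pr[Y>s]\le\min(1,O(s^{-2}))$, which is integrable. By the reverse Fatou lemma and (\ref{eq:quantile}),
\[
\frac\beta2=\lim\int_0^\infty\Pr[Y>s]\,ds\le\int_0^\infty\Pr\big[Z+x>\sqrt{2\beta s}\big]\,ds=\frac{\Xi(x)}{2\beta}.\qedhere
\]
\end{proof}

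\begin{proof}[Proof of Theorem~\ref{thm:mean}]
It suffices to show that $\limsup\epsilon^2\,\E[\Cost]<1$ along every sequence of tables with $\epsilon\to0$. We have
\[
\epsilon^2\,\E[\Cost]=\int_0^\infty\Pr\big[\Cost>\lfloor c/\epsilon^2\rfloor\big]\,dc.
\]
Since $\alpha e^{1-\alpha}\le e^{-\epsilon^2/2}$, the integrand is $O(e^{-c/2})$ by Theorem~\ref{thm:tail}. Let $p(c)$ be its upper limit. By the reverse Fatou lemma and Lemma~\ref{lem:profile},
\[
\limsup\epsilon^2\,\E[\Cost]\le\int_0^\infty p(c)\,dc\le\int_0^\infty\Pr[\Xi(Z')\ge c]\,dc=\E[(Z+Z')_+^2]=1.
\]
The second inequality is strict. Indeed, $\Xi(x)\ge x^2+1/2$ for $x\ge0$, so as $c\to\infty$,
\[
\Pr[\Xi(Z')\ge c]\ge\Phi\big(-\sqrt{c-1/2}\big)=(e^{1/4}+o(1))\frac{e^{-c/2}}{\sqrt{2\pi c}}.
\]
On the other hand, Theorem~\ref{thm:tail} gives $p(c)\le(1+o(1))\,e^{-c/2}/\sqrt{2\pi c}$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

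The worst tail that a fixed-offset table can have is asymptotically a Poisson tail. The upper bounds use the probing rule only through Lemma~\ref{lem:monotone}. They therefore also hold when each key independently draws its probe permutation from any one rotation-invariant distribution.

Two questions remain open. The first is the worst-case coefficient of $\epsilon^{-2}$ in the expected cost as $\epsilon\to0$, which we have only placed in $[0.55,1)$. The second concerns prime $n$. All our lower bounds use proper subgroups of $\Z_n$, and it is still possible that linear probing is the worst scheme when there are none.

\appendix

\section{Analysis of Bit-reversal Probing}\label{sect:bitrev}

Let $n=2^D$, and let $\ell$ range over powers of two. The first $\ell$ offsets form the subgroup of order $\ell$, whose cosets we call \emph{$\ell$-blocks}. Since $r_{q\ell+i}=r_{q\ell}+r_i$ for $i<\ell$, every probe sequence runs through one whole $\ell$-block after another.

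Each $2\ell$-block consists of two $\ell$-blocks, its \emph{halves}. Consider the $2\ell$-block in which a key is stored. Call the key an \emph{$\ell$-crossing} if it entered this block through one half and is stored in the other. This happens exactly when the binary digit of value $\ell$ in its index is $1$. Hence
\begin{equation}\label{eq:crossings}
\sum_x\Index(x)=\sum_{\ell\le n/2}\ell\cdot\#\{\ell\text{-crossings}\}.
\end{equation}

In this appendix, keys with each hash value arrive as a Poisson process of rate $1$, for time $1-\epsilon$. Their number is $N\sim\mathrm{Poisson}((1-\epsilon)n)$. Keys that find the table full are discarded.

For $0\le t\le2\ell$, let $X_t\sim\mathrm{Bin}(t,1/2)$, and define
\[
c(t)=2\,\E(X_t-\ell)_+=\tfrac12\,\E\big(|2X_t-t|-(2\ell-t)\big)_+.
\]
For $P\sim\mathrm{Poisson}(\lambda)$, define
\[
A_\ell(\lambda)=\E\min(P,2\ell),\qquad C_\ell(\lambda)=\E\,c(\min(P,2\ell)).
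\]
The function $A_\ell$ increases strictly from $0$ to $2\ell$.

\begin{lemma}\label{lem:blocks}
Fix $\epsilon\in(0,1)$, and let $\lambda_\ell$ solve $A_\ell(\lambda_\ell)=2\ell(1-\epsilon)$. Then
\[
\liminf_{n\to\infty}\frac1n\,\E\sum_x\Index(x)\ge\frac12\sum_\ell C_\ell(\lambda_\ell).
\]
\end{lemma}

\begin{proof}
Fix a $2\ell$-block $B$. Adding $n/(2\ell)$ to the hash value of a key does not change its sequence of $2\ell$-blocks, so it does not change which $2\ell$-block any key is stored in. It does swap the half through which that key enters each block. So, given that $B$ holds $t$ keys, their entry halves are independent fair coins. If $X_t$ of them enter through the first half, then $(X_t-\ell)_++(t-X_t-\ell)_+$ of them are $\ell$-crossings. The expectation of this number is $c(t)$.

Next consider a modified process in which $B$ absorbs every key that reaches it and never fills. It agrees with the real process until $B$ has received $2\ell$ keys. Absorptions do not affect the slots outside $B$, and they occur at a rate determined by the state of those slots. Given the whole history of the outside slots, the number of absorptions is therefore Poisson, with some mean $\Gamma$ determined by that history.

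It follows that, in the real process, the expected number of $\ell$-crossings in $B$ is $\E C_\ell(\Gamma)$, and the expected number of keys in $B$ is $\E A_\ell(\Gamma)$. By rotational symmetry, the latter equals $2\ell\,\E\min(N,n)/n$, which tends to $2\ell(1-\epsilon)$.

The increments $c(t+1)-c(t)=\Pr[X_t\ge\ell]$ are nondecreasing in $t$. The law of $P$ given $P<2\ell$ increases stochastically with $\lambda$. So
\[
C_\ell'(\lambda)/A_\ell'(\lambda)=\E[c(P+1)-c(P)\mid P<2\ell]
\]
is nondecreasing, and $C_\ell\circ A_\ell^{-1}$ is convex. By Jensen's inequality, $\liminf\E C_\ell(\Gamma)\ge C_\ell(\lambda_\ell)$. There are $n/(2\ell)$ blocks $B$, so the lemma follows from (\ref{eq:crossings}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell\to\infty$ with $\lambda=2\ell-\gamma\sqrt{2\ell}$, for a fixed real $\gamma$. The central limit theorem, together with bounded second moments, gives
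\[
\frac{2\ell-A_\ell(\lambda)}{\sqrt{2\ell}}\to\E(\gamma-Z)_+,\qquad
\frac{C_\ell(\lambda)}{\sqrt{2\ell}}\to\frac12\,\E\big(|Z'|-(\gamma-Z)_+\big)_+.
\]
The left sides are monotone in $\gamma$ and the limits are continuous, so the convergence is locally uniform. Hence, if $\epsilon\to0$ with $\beta=\epsilon\sqrt{2\ell}$ fixed, then $\frac\epsilon2C_\ell(\lambda_\ell)$ tends to
\[
F(\beta)=\frac\beta4\,\E\big(|Z'|-(\gamma-Z)_+\big)_+,\qquad\text{where }\E(\gamma-Z)_+=\beta.
\]

As $\ell$ doubles, $\beta$ is multiplied by $\sqrt2$. We average over the phase of this progression. Since $d\beta=\Pr[Z''\le\gamma]\,d\gamma$, writing $V=Z''-Z$ gives
\[
\int_0^1\sum_{i\in\Z}F(2^{(i+\sigma)/2})\,d\sigma=\frac2{\ln2}\int_0^\infty F(\beta)\frac{d\beta}\beta
=\frac1{2\ln2}\,\E\int_V^\infty(|Z'|-s_+)_+\,ds.
\]
The inner integral is $|V||Z'|+|Z'|^2/2$ when $V<0$, and $(|Z'|-V)_+^2/2$ otherwise. The variable $V$ is normal with variance $2$ and independent of $Z'$. So $\E|V||Z'|=2\sqrt2/\pi$, and polar coordinates give
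\[
\E(|Z'|-|V|)_+^2=\frac2\pi\Big(3\arctan\frac1{\sqrt2}-\sqrt2\Big).
\]
The average over the phase is therefore
\[
\frac1{2\ln2}\left(\frac14+\frac{\sqrt2+3\arctan(1/\sqrt2)}{2\pi}\right)=0.5546\ldots
\]
So for some $\sigma$, finitely many of the terms $F(2^{(i+\sigma)/2})$ sum to more than $0.554$. Take $\epsilon=\epsilon_*=2^{(\sigma-q)/2}$ with $q$ a large integer, and keep the terms $2\ell=2^{q+i}$ in Lemma~\ref{lem:blocks}. We find that there are arbitrarily small $\epsilon_*$ for which
\begin{equation}\label{eq:total}
\liminf_{n\to\infty}\frac1n\,\E\sum_x\Index(x)\ge\frac{0.553}{\epsilon_*}.
\end{equation}

It remains to pass from the total to a single insertion. Let $E_m$ be the expected cost of inserting into a table that holds exactly $m$ keys. Then
\[
\E\sum_x\Index(x)\le\sum_{m<n}\Pr[N>m]\,E_m.
\]
Put $\epsilon_1=\epsilon_*/2$. Suppose that, for infinitely many $n$, we have $E_m<0.55(1-m/n)^{-2}$ whenever $1-m/n\in[\epsilon_1,\epsilon_2]$. Since $N/n$ is concentrated at $1-\epsilon_*$, these $m$ contribute at most $(0.55/\epsilon_*+o(1))n$ to the sum. Larger $m$ contribute $o(1)$, because $E_m\le n$ and $\Pr[N>m]$ is exponentially small in $n$. Smaller $m$ contribute $O(n/\epsilon_2^2)$ by Theorem~\ref{thm:tail}. This contradicts (\ref{eq:total}) once $\epsilon_*$ is small enough in terms of $\epsilon_2$.
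\end{proof}

\end{document}
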